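\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\field{\Bbbk}
\newcommand\x{\mathbf{x}}
\newcommand\ct{\mathbf{t}}
\newcommand\ones{\mathbf{1}}
\newcommand\A{\mathcal{A}}
\newcommand\Rees{\mathcal{R}}
\newcommand\conv{\operatorname{conv}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ideal[1]{\langle #1\rangle}
\newcommand\SetOf[2]{\left\{#1\,:\,#2\right\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Tropical types and quadratic Gr\"obner bases]%
{Tropical types and quadratic Gr\"obner bases\\ of transversal polymatroids}
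\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The bases of a transversal polymatroid are the coarse types of the regions in a generic
  arrangement of tropical hyperplanes.  By tropical convexity each region has a greatest
  nonpositive point, and these points give rise to a term order.  It is shown that for this
  order the toric ideal of the polymatroid has a Gr\"obner basis of quadrics with squarefree
  initial terms.  This answers a question of Herzog and Hibi for all transversal polymatroids,
  and it strengthens Conca's theorem that their base rings are Koszul.  Geometrically, every
  Minkowski sum of coordinate simplices has a regular unimodular flag triangulation.  The
  method extends to Rees algebras of products of monomial prime ideals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The algebraic relations among the bases of a matroid have been studied since the work of
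White~\cite{White80} on exchange properties.  Herzog and Hibi~\cite{HH02} carried the subject
over to discrete polymatroids.  If $B\subset\N^d$ is the set of bases of such a polymatroid and
$\field$ is a field, then the \emph{base ring} $\field[B]$ is generated by the monomials $\x^b$
with $b\in B$, and the \emph{toric ideal} $I_B$ is the kernel of
\[
  \field[y_b : b\in B]\ \longrightarrow\ \field[x_1,\dots,x_d]\,,\qquad y_b\mapsto \x^b\,.
\]
Herzog and Hibi asked whether $\field[B]$ is Koszul and, more strongly, whether $I_B$ has a
Gr\"obner basis of quadrics.  De~Loera, Ferroni, Morales, and Rambau~\cite{DFMR26} recently
found matroids without such a Gr\"obner basis.  The second question therefore has to be decided
class by class.

One of the basic classes is formed by the \emph{transversal polymatroids}.  Given a sequence
$\A=(A_1,\dots,A_n)$ of nonempty subsets of $[d]=\{1,\dots,d\}$, repetitions allowed, the set
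of bases is
\[
  B\ =\ B(\A)\ :=\ \SetOf{e_{j_1}+\dots+e_{j_n}}{j_i\in A_i\text{ for all }i\in[n]}\,.
\]
The monomials $\x^b$ generate the product of the prime ideals $\ideal{x_j:j\in A_i}$, and $B$
is the set of lattice points in the Minkowski sum
\[
  P_\A\ :=\ \Delta_{A_1}+\dots+\Delta_{A_n}\,,\qquad\text{where }
  \Delta_A:=\conv\SetOf{e_j}{j\in A}\,.
\]
These sums, also known as \emph{hypergraphic polytopes}, are central to Postnikov's theory of
generalized permutohedra~\cite{Post09}.  Conca~\cite{Conca07} proved that the base ring of
every transversal polymatroid is Koszul.  His argument is homological and does not produce a
quadratic Gr\"obner basis of $I_B$.  To our knowledge the existence of such a basis has
remained open since.

Quadratic Gr\"obner bases are known for polymatroids of Veronese type
\cite[Ch.~14]{Stu96}, \cite{HH02}, for base-sortable matroids~\cite{Blum01}, and for lattice
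path polymatroids~\cite{Schweig11}.  The polytopes in these classes are alcoved in the sense of
Lam and Postnikov~\cite{LP07}, and so they have at most $d(d-1)$ facets, whereas $P_\A$ can
have $2^d-2$.  For arbitrary polymatroids, Backman and Liu~\cite{BL23} constructed regular
unimodular triangulations, and hence squarefree initial ideals.  By~\cite{DFMR26} these cannot
always be quadratic.

In this paper we answer the Gr\"obner basis question affirmatively for all transversal
polymatroids.  Our main result, Theorem~\ref{thm:main}, gives an explicit term order for which
$I_B$ has a Gr\"obner basis consisting of \emph{exchange binomials}
\begin{equation}\label{eq:exchange}
  y_a\,y_b\ -\ y_{a-e_l+e_j}\;y_{b+e_l-e_j}
\end{equation}
with squarefree initial terms.  This holds over every field, and no change of coordinates is
involved.  It follows that every hypergraphic polytope, and in particular every nestohedron,
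has a regular unimodular flag triangulation.  We also obtain quadratic Gr\"obner bases for the
Rees algebra of any product of monomial primes, and for the multi-Rees algebra of its partial
products.

The starting point is an idea of Dochtermann, Joswig, and Sanyal~\cite{DJS12}.  They attach to
each cell in an arrangement of tropical hyperplanes its \emph{coarse type}, which counts the
sectors containing the cell but forgets to which hyperplanes they belong.  In a generic
arrangement this identifies the regions with the generators of $\ideal{x_1,\dots,x_d}^n$, and
tropical convexity then yields the syzygies of that ideal.  We use the same two ingredients to
control the \emph{multiplicative} relations among the generators.  Coarse types identify the
variables $y_b$ with the closed regions of an arrangement.  Being tropically convex, each
region has a greatest nonpositive point, its \emph{top}.  A product of two variables turns out
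to be a standard monomial precisely if the top of one region lies in the other.  The
obstacle to a quadratic Gr\"obner basis is that regions which meet pairwise need not have a
common point.  Tops remove this obstacle: if the condition holds for all pairs in a family of
regions, then the lowest top lies in every one of them.

Several steps have precursors.  The rooted trees which describe the tops appear in Postnikov's
count of the lattice points of $P_\A$ \cite[\S14]{Post09}.  Ordering the regions of a classical
hyperplane arrangement by a sweep, so that each one in turn is a corner of the dual complex, is
a device of Rubinstein and Rubinstein~\cite{RR12}.  Lemma~\ref{lem:switch} is a version of the
improvement step in Howard's policy iteration~\cite{Howard60}.

Here is an outline of the paper.  Section~\ref{sec:tops} sets up the arrangement and
establishes the properties of coarse types and tops.  The Gr\"obner bases are constructed in
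Section~\ref{sec:groebner}, and Section~\ref{sec:triang} translates the main result into the
language of triangulations.  Section~\ref{sec:examples} lists some families to which it
applies.  In Section~\ref{sec:counting} we count the standard monomials and compute normal
forms in polynomial time.  Section~\ref{sec:final} discusses what remains open, notably the
case of transversal \emph{matroids}.

\section{Coarse types and tops of regions}\label{sec:tops}

\noindent
We first recall tropical types from \cite{DS04,DJS12}.  Since the sets $A_i$ may be proper
subsets of $[d]$, our hyperplanes are allowed to be degenerate, as in~\cite{FR15}.  The facts
in Section~\ref{subsec:types} are known (compare \cite[\S2]{DJS12} and \cite[\S14]{Post09}),
and we prove them in the form in which they will be used.  Vectors are compared componentwise
throughout.

\subsection{Arrangements and coarse types}\label{subsec:types}

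Fix $\A=(A_1,\dots,A_n)$ and let
\[
  E\ :=\ \SetOf{(i,j)}{i\in[n],\ j\in A_i}\qquad\text{and}\qquad
  \widehat E\ :=\ E\cup\SetOf{(0,j)}{j\in[d]}\,.
\]
We view subsets of $\widehat E$ as bipartite graphs whose nodes are the \emph{rows}
$0,1,\dots,n$ and the \emph{columns} $1,\dots,d$.  Choose real weights $v_{ij}$ for
$(i,j)\in E$ and put $v_{0j}:=0$.  We always assume that $v$ is \emph{generic}, meaning that
the alternating sum of the weights along every cycle of $\widehat E$ is nonzero.  For instance,
one can put distinct powers of $2$ on the edges in $E$.

The $i$-th tropical hyperplane is the set of all $p\in\R^d$ for which the minimum of
$v_{ij}-p_j$ over $j\in A_i$ is attained more than once.  The \emph{(fine) type} of $p$ is
\[
  T(p)\ :=\ \SetOf{(i,j)\in E}{v_{ij}-p_j\le v_{il}-p_l\text{ for all }l\in A_i}\,.
\]
It does not change if a multiple of $\ones=(1,\dots,1)$ is added to $p$.  For $p\le0$ we also
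consider the \emph{extended type}
\[
  \Gamma(p)\ :=\ T(p)\cup\SetOf{(0,j)}{p_j=0}\,.
\]

\begin{lem}\label{lem:forest}
  For every $p\le 0$ the graph $\Gamma(p)$ is a forest.
\end{lem}

\begin{proof}
  For each row $i$, including $i=0$, the number $v_{ij}-p_j$ is the same for all edges $(i,j)$
  of $\Gamma(p)$.  Hence the alternating sum of these numbers along a cycle of $\Gamma(p)$ is
  zero.  The terms $p_j$ cancel in that sum, so a cycle would contradict genericity.
\end{proof}

For a real matrix $Z$ with support in $\widehat E$ we write $v(Z):=\sum v_{ij}Z_{ij}$.

\begin{lem}\label{lem:rigid}
  Let $Z$ and $Z'$ be nonnegative matrices with support in $\widehat E$ which have the same
  row sums and the same column sums.  Suppose that $\supp Z\subseteq\Gamma(p)$ for some
  $p\le0$.  Then $v(Z)\le v(Z')$, with equality only if $Z=Z'$.  In particular, if also
  $\supp Z'\subseteq\Gamma(p')$ for some $p'\le0$, then $Z=Z'$.
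\end{lem}

\begin{proof}
  Let $m_0:=0$ and $m_i:=\min_{l\in A_i}(v_{il}-p_l)$ for $i\in[n]$.  The numbers
  $r_{ij}:=v_{ij}-p_j-m_i$ are nonnegative on $\widehat E$, and they vanish exactly on
  $\Gamma(p)$.  As the row and column sums agree,
  \[
    v(Z')-v(Z)\ =\ \sum r_{ij}(Z'_{ij}-Z_{ij})\ =\ \sum r_{ij}Z'_{ij}\ \ge\ 0\,.
  \]
  If equality holds, then $Z'-Z$ is supported on the forest $\Gamma(p)$, and all its row and
  column sums are zero.  Its support thus has no leaf, and so it is empty.  The last claim
  follows by exchanging the roles of $Z$ and $Z'$.
\end{proof}

A \emph{transversal} is a map $\tau:[n]\to[d]$, not necessarily injective, with
$\tau(i)\in A_i$ for all~$i$.  We identify it with the edge set $\{(i,\tau(i)):i\in[n]\}$ and
with the corresponding $0/1$-matrix.  The set $C_\tau:=\{p\in\R^d:\tau\subseteq T(p)\}$ is the
polyhedron defined by
\begin{equation}\label{eq:region}
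  p_l-p_{\tau(i)}\ \le\ v_{il}-v_{i,\tau(i)}\qquad\text{for all }(i,l)\in E\,.
\end{equation}

\begin{dfn}[Tope, coarse type]
  A transversal $\tau$ is a \emph{tope} if $C_\tau\neq\emptyset$, and then $C_\tau$ is its
  \emph{region}.  The \emph{coarse type} of any transversal $\tau$ is its vector of column
  sums,
  \[
    \ct(\tau)\ :=\ e_{\tau(1)}+\dots+e_{\tau(n)}\ \in\ B\,.
  \]
\end{dfn}

\begin{prop}\label{prop:bijection}
  For each $b\in B$ there is exactly one tope $\tau_b$ of coarse type $b$.  Every other
  transversal $\sigma$ of coarse type $b$ satisfies $v(\sigma)>v(\tau_b)$.
\end{prop}

\begin{proof}
  Every region contains a point $p\le0$, so Lemma~\ref{lem:rigid} gives uniqueness and the
  inequality.  For existence, let $\tau$ have minimal weight among the transversals of coarse
  type~$b$.  Consider the digraph on $[d]$ which has, for each $(i,l)\in E$, an arc from
  $\tau(i)$ to $l$ of length $v_{il}-v_{i,\tau(i)}$.  The arcs of a simple directed cycle have
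  distinct tails, and hence they come from distinct rows.  Reassigning each of these rows to
  the head of its arc preserves the coarse type and changes the weight by the length of the
  cycle.  So no cycle has negative length.  We may therefore define $p_l$ as the least length
  of a walk ending in $l$, the empty walk included.  This point satisfies~\eqref{eq:region}.
\end{proof}

\subsection{Tops}

The inequalities~\eqref{eq:region} are preserved by componentwise maxima and by adding
multiples of $\ones$.  In other words, every region is max-tropically convex.

\begin{lem}\label{lem:top}
  For every tope $\tau$ the set $K=\{p\in C_\tau:p\le0\}$ has a greatest element.
\end{lem}

\begin{proof}
  The set $K$ is nonempty, closed, and contained in the nonpositive orthant.  Hence the sum of
  the coordinates attains its maximum on $K$, say at $p$.  For any $q\in K$ the point
  $\max(p,q)$ lies in $K$, so it equals $p$.
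\end{proof}

\begin{dfn}[Top]
  The greatest nonpositive point of $C_\tau$ is the \emph{top} $\pi(\tau)$ of the tope~$\tau$.
\end{dfn}

A top usually lies in many regions.  Nevertheless it remembers the region that it came from.

\begin{prop}\label{prop:tree}
  Let $\tau$ be a tope and $p=\pi(\tau)$.  Then $\Gamma(p)$ is a spanning tree of
  $\widehat E$.  If this tree is rooted at row $0$, then the parent of each row $i\in[n]$ is
  the column $\tau(i)$.  In particular, distinct topes have distinct tops.
\end{prop}

\begin{proof}
  Direct the edges in $\tau$ from columns to rows, and all other edges of $\Gamma(p)$ from
  rows to columns.  Let $U$ be the set of columns which can be reached from row $0$ by a
  directed path.  We have $p_j<0$ for all $j\notin U$.  Moreover, if $\tau(i)\in U$ and
  $l\in A_i\setminus U$, then $(i,l)\notin T(p)$, and so the inequality~\eqref{eq:region} for
  $(i,l)$ is strict at $p$.  Thus we can add a small $\varepsilon>0$ to all coordinates outside
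  $U$ and obtain a nonpositive point of $C_\tau$.  Since $p$ is the greatest such point,
  $U=[d]$.

  Each row $i\in[n]$ is then reached through the column $\tau(i)$.  By Lemma~\ref{lem:forest}
  the graph $\Gamma(p)$ is a spanning tree, and all its edges are directed away from the root.
  The only edge directed into row $i$ is $(i,\tau(i))$.
\end{proof}

The next lemma describes what happens to the top when a single entry of a tope is changed.

\begin{lem}\label{lem:switch}
  Let $\tau$ be a tope with top $p$, and let $(i,j)\in E\setminus T(p)$.  Let $\sigma$ be the
  transversal with $\sigma(i)=j$ which agrees with $\tau$ in all other rows.  If $\sigma$ is a
  tope, then $\pi(\sigma)\le p$ and $\pi(\sigma)\ne p$.
\end{lem}

\begin{proof}
  Put $q:=\pi(\sigma)$ and $\delta:=q-p$, and let $(r,l)$ be an edge of the tree $\Gamma(p)$.
  There are three cases.
  \begin{enumerate}
  \item If $r=0$, then $p_l=0$, and so $\delta_l\le0$.
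  \item If $r\notin\{0,i\}$, then $q_l-q_{\tau(r)}\le v_{rl}-v_{r,\tau(r)}=p_l-p_{\tau(r)}$,
    and so $\delta_l\le\delta_{\tau(r)}$.
  \item If $r=i$, then $q_l-q_j\le v_{il}-v_{ij}<p_l-p_j$, because $(i,l)$ lies in $T(p)$ and
    $(i,j)$ does not.  So $\delta_l<\delta_j$.
  \end{enumerate}
  Among the columns at which $\delta$ is maximal, let $l$ be one closest to the root, and let
  $r$ be its parent.  Case~(3) contradicts maximality.  In case~(2) the column $\tau(r)$ would
  also be a maximizer, and by Proposition~\ref{prop:tree} it is closer to the root.  Hence
  $r=0$, and $\delta\le0$.  Finally, case~(3) for the edge $(i,\tau(i))$ shows that
  $\delta\neq0$.
\end{proof}

Using Proposition~\ref{prop:bijection} we transfer these data from topes to bases.  For
$b\in B$ let
\[
  \omega(b):=v(\tau_b)\,,\qquad \pi_b:=\pi(\tau_b)\,,\qquad Q_b:=T(\pi_b)\,,\qquad
  h(b):=\sum_{j=1}^d(\pi_b)_j\,.
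\]
We call $\omega(b)$ the \emph{weight} and $h(b)$ the \emph{height} of $b$.

\begin{dfn}\label{dfn:arrow}
  For $a,b\in B$ we write $a\to b$ if $\pi_a$ lies in the region of $\tau_b$ or, equivalently,
  if $\tau_b\subseteq Q_a$.
\end{dfn}

This relation is reflexive.  It need not be transitive, but it is antisymmetric, by the
following observation.

\begin{cor}\label{cor:height}
  If $a\to b$ and $a\neq b$, then $h(a)<h(b)$.
\end{cor}

\begin{proof}
  The point $\pi_a$ is a nonpositive point of the region of $\tau_b$, so $\pi_a\le\pi_b$.  By
  Proposition~\ref{prop:tree} the two points are distinct.
\end{proof}

The following example will accompany us through the paper.

\begin{example}\label{ex:hexagon}
  Let $A_1=\{1,2\}$, $A_2=\{2,3\}$, and $A_3=\{1,3\}$, so that $P_\A$ is a hexagon with seven
  lattice points.  The weights $v_{11}=v_{22}=v_{33}=0$, $v_{12}=1$, $v_{23}=2$, $v_{31}=4$
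  are generic.  The only transversal which is not a tope is $(2,3,1)$.  In the table below we
  write bases as words, and we list $Q_b$ row by row.
  \[
  \begin{array}{c|c|c|c|r|c}
    b & \tau_b & \omega(b) & \pi_b & h(b) & Q_b\\ \hline
    201 & (1,3,1) & 6 & (0,-6,-4) & -10 & (1,\,23,\,13)\\
    120 & (2,2,1) & 5 & (-1,0,-5) & -6  & (12,\,2,\,13)\\
    012 & (2,3,3) & 3 & (-3,-2,0) & -5  & (12,\,23,\,3)\\
    210 & (1,2,1) & 4 & (0,0,-4)  & -4  & (1,\,2,\,13)\\
    102 & (1,3,3) & 2 & (0,-2,0)  & -2  & (1,\,23,\,3)\\
    021 & (2,2,3) & 1 & (-1,0,0)  & -1  & (12,\,2,\,3)\\
    111 & (1,2,3) & 0 & (0,0,0)   & 0   & (1,\,2,\,3)
  \end{array}
  \]
  For instance, $012\to b$ holds for $b=012,\,102,\,021,\,111$.  Altogether there are twelve
  pairs $a\to b$ with $a\ne b$.
\end{example}

\section{Gr\"obner bases}\label{sec:groebner}

\noindent
We now turn weights and heights into a term order.  Both theorems of this section are proved
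with the following standard criterion.  Let $G$ be a subset of an ideal $I$, and let $M$ be
the ideal generated by the initial terms of $G$.  If the monomials outside $M$ are linearly
independent modulo $I$, then $G$ is a Gr\"obner basis of $I$.  Indeed, the remainder of any
element of $I$ on division by $G$ is then zero.  For a toric ideal the hypothesis says that
distinct monomials outside $M$ have distinct images.

\subsection{The base ring}

Fix a total order $\prec$ on $B$ such that $h(a)<h(b)$ implies $a\prec b$, and order the
variables $y_b$ in the same way.

\begin{dfn}[Top order]\label{dfn:order}
  The \emph{top order} on $\field[y_b:b\in B]$ compares two monomials first by degree and then
  by weight, where $y_b$ has weight $\omega(b)$.  Ties are broken reverse lexicographically:
  one looks at the smallest variable in which the exponents differ, and the monomial with the
  larger exponent is the smaller one.
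\end{dfn}

This is our main result.

\begin{thm}\label{thm:main}
  Let $B$ be the set of bases of a transversal polymatroid.  With respect to the top order,
  the toric ideal $I_B$ has a Gr\"obner basis consisting of exchange
  binomials~\eqref{eq:exchange}, and its initial ideal is the squarefree quadratic ideal
  \[
    M\ :=\ \ideal{\,y_ay_b\ :\ a\prec b\text{ and }a\not\to b\,}\,.
  \]
\end{thm}

\begin{proof}
  We first show that each generator $y_ay_b$ of $M$ is the initial term of an exchange
  binomial.  Since $a\not\to b$, there is a row $i$ such that $j:=\tau_b(i)$ satisfies
  $(i,j)\notin Q_a$.  Let $l:=\tau_a(i)$.  Swapping the entries of $\tau_a$ and $\tau_b$ in row
  $i$ gives transversals $\sigma$ and $\sigma'$ of coarse types
  \[
    a'\ =\ a-e_l+e_j\qquad\text{and}\qquad b'\ =\ b+e_l-e_j\,.
  \]
  The binomial $y_ay_b-y_{a'}y_{b'}$ lies in $I_B$, and Proposition~\ref{prop:bijection} gives
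  \begin{equation}\label{eq:weights}
    \omega(a')+\omega(b')\ \le\ v(\sigma)+v(\sigma')\ =\ \omega(a)+\omega(b)\,.
  \end{equation}
  If the inequality is strict, then $y_ay_b$ is the initial term.  Otherwise $\sigma$ is the
  tope $\tau_{a'}$, again by Proposition~\ref{prop:bijection}.  In that case
  Lemma~\ref{lem:switch} yields $h(a')<h(a)$, whence $a'\prec a\prec b$.  The smaller of
  $y_{a'}$ and $y_{b'}$ thus precedes both $y_a$ and $y_b$, and $y_ay_b$ is the initial term by
  the tie-breaking rule.

  It remains to show that distinct monomials outside $M$ have distinct images.  Such a
  monomial has the form
  \begin{equation}\label{eq:standard}
    m\ =\ y_{b_1}y_{b_2}\cdots y_{b_k}\qquad\text{with }b_r\to b_s\text{ for all }r\le s\,.
  \end{equation}
  Let $m'=y_{b'_1}y_{b'_2}\cdots y_{b'_k}$ be a second one with the same image, and
  therefore with the same degree.  We prove $m=m'$ by induction on $k$, the case $k=0$ being
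  trivial.  The matrices
  \[
    Z\ :=\ \tau_{b_1}+\dots+\tau_{b_k}\qquad\text{and}\qquad
    Z'\ :=\ \tau_{b'_1}+\dots+\tau_{b'_k}
  \]
  have sum $k$ in each row $i\in[n]$, and they have the same column sums because the images of
  $m$ and $m'$ agree.  By~\eqref{eq:standard} we have $\supp Z\subseteq Q_{b_1}$ and
  $\supp Z'\subseteq Q_{b'_1}$.  Hence $Z=Z'$ by Lemma~\ref{lem:rigid}.  It follows that
  $\tau_{b'_1}\subseteq\supp Z\subseteq Q_{b_1}$, that is, $b_1\to b'_1$.  By symmetry
  $b'_1\to b_1$, and Corollary~\ref{cor:height} forces $b_1=b'_1$.  The monomials $m/y_{b_1}$
  and $m'/y_{b_1}$ lie outside $M$ and have the same image, so they are equal by induction.
\end{proof}

Since a quadratic Gr\"obner basis implies the Koszul property, Theorem~\ref{thm:main} contains
Conca's theorem on transversal polymatroids~\cite{Conca07}.  We point out that
in~\eqref{eq:exchange} we do not require $a_l>b_l$ and $a_j<b_j$, as one does for the symmetric
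exchange relations of~\cite{HH02}.

\begin{example}[continued]
  In Example~\ref{ex:hexagon} the ideal $M$ has $\binom72-12=9$ generators.  Both cases of the
  proof occur.  Swapping the first row in the pairs $(201,120)$ and $(102,021)$ gives
  \[
    \underline{y_{201}\,y_{120}}-y_{111}\,y_{210}\qquad\text{and}\qquad
    \underline{y_{102}\,y_{021}}-y_{012}\,y_{111}\,.
  \]
  In the first binomial $\sigma=(2,3,1)$ is not a tope, and the weight drops from $11$ to $4$.
  In the second one both terms have weight $3$, and $h(012)<h(102)$ decides.
\end{example}

\subsection{Rees algebras}

So far row $0$ has only served to define the tops.  It can also account for the variables
$x_1,\dots,x_d$ of a Rees algebra.  For $s\in[n]$ let
\[
  J_s\ :=\ \prod_{i=1}^s\ideal{x_j:j\in A_i}\qquad\text{and}\qquad
  B_s\ :=\ B(A_1,\dots,A_s)\,.
\]
An element $b\in B_s$ has coordinate sum $|b|=s$, so the sets $B_s$ are disjoint.  For
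$L\subseteq[n]$ put $B_L:=\bigcup_{s\in L}B_s$.  The \emph{multi-Rees algebra} $\Rees_L$ of the
ideals $J_s$ with $s\in L$ is the image of
\[
  \field[x_1,\dots,x_d][\,y_b:b\in B_L]\ \longrightarrow\
  \field[x_1,\dots,x_d][\,t_s:s\in L]\,,\qquad x_j\mapsto x_j\,,\quad
  y_b\mapsto\x^b\,t_{|b|}\,.
\]
For $L=\{n\}$ this is the ordinary Rees algebra of $J_n$.

For $b\in B_s$ we define $\tau_b$, $\omega(b)$, $\pi_b$, $Q_b$, and $h(b)$ with respect to
$(A_1,\dots,A_s)$ and the restriction of $v$.  As before, $a\to b$ means
$\tau_b\subseteq Q_a$.  Choose a total order on $B_L$ in which $a\prec b$ whenever $|a|>|b|$,
and whenever $|a|=|b|$ and $h(a)<h(b)$.  Give the variables $x_j$ weight zero and place them
after all the $y_b$.  With these conventions Definition~\ref{dfn:order} again defines a term
order.

\begin{thm}\label{thm:rees}
  For every $L\subseteq[n]$ the defining ideal of $\Rees_L$ has a Gr\"obner basis of quadratic
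  binomials, with initial ideal
  \[
    M_L\ :=\ \ideal{\,y_ay_b\ :\ a\prec b\text{ and }a\not\to b\,}\ +\
    \ideal{\,x_jy_b\ :\ (\pi_b)_j<0\,}\,.
  \]
  In particular, $\Rees_L$ is Koszul.
\end{thm}

\begin{proof}
  Let $a\prec b$ with $a\not\to b$.  Then $|a|\ge|b|$, and there is a row $i\le|b|$ with
  $(i,\tau_b(i))\notin Q_a$.  Swapping the entries in this row produces $a'\in B_{|a|}$ and
  $b'\in B_{|b|}$ satisfying~\eqref{eq:weights}.  In the case of equality,
  Lemma~\ref{lem:switch} for $(A_1,\dots,A_{|a|})$ gives $a'\prec a\prec b$.  So in either case
  $y_ay_b$ is the initial term of the relation $y_ay_b-y_{a'}y_{b'}$.

  Next let $p=\pi_b$ and $p_j<0$.  The path in the tree $\Gamma(p)$ from row $0$ to column $j$
  passes through columns $l=j_0,j_1,\dots,j_g=j$.  If $i_r$ denotes the row between $j_{r-1}$
  and $j_r$, then $\tau_b(i_r)=j_{r-1}$ by Proposition~\ref{prop:tree}.  Reassigning each row
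  $i_r$ to $j_r$ gives a transversal of coarse type $b'=b-e_l+e_j$.  Since $p_l=0$, we obtain
  \[
    \omega(b')\ \le\ \omega(b)+\sum_{r=1}^g\bigl(v_{i_rj_r}-v_{i_rj_{r-1}}\bigr)
    \ =\ \omega(b)+\sum_{r=1}^g\bigl(p_{j_r}-p_{j_{r-1}}\bigr)
    \ =\ \omega(b)+p_j\ <\ \omega(b)\,.
  \]
  Thus $x_jy_b$ is the initial term of the relation $x_jy_b-x_ly_{b'}$.

  Finally, let $m$ and $m'$ be monomials outside $M_L$ with the same image.  For each $s\in L$
  they have the same number of factors $y_b$ with $b\in B_s$.  So we can write
  $m=\x^\alpha y_{b_1}\cdots y_{b_k}$ and $m'=\x^{\alpha'}y_{b'_1}\cdots y_{b'_k}$, with the
  factors in increasing order.  If $k=0$, then $m=m'$.  Otherwise $|b_1|=|b'_1|$, and we work
  with the sequence $(A_1,\dots,A_{|b_1|})$.  Let $Z$ be the matrix
  $\tau_{b_1}+\dots+\tau_{b_k}$ with $\alpha$ added as row $0$, and define $Z'$ likewise.  The
  two matrices have the same column sums and the same sums in all rows $i\ge1$, and hence also
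  in row $0$.  As $m\notin M_L$, we have $\supp Z\subseteq\Gamma(\pi_{b_1})$, and similarly
  $\supp Z'\subseteq\Gamma(\pi_{b'_1})$.  Lemma~\ref{lem:rigid} gives $Z=Z'$.  Therefore
  $b_1\to b'_1$ and $b'_1\to b_1$, and so $b_1=b'_1$ by Corollary~\ref{cor:height}.  We cancel
  $y_{b_1}$ and conclude by induction on $k$.
\end{proof}

\begin{rem}
  The theorem does not extend from partial products to arbitrary families of products.  For
  the three primes of Example~\ref{ex:hexagon}, with $y_{ij}\mapsto x_jt_i$, the monomials
  $y_{11}y_{22}y_{33}$ and $y_{12}y_{23}y_{31}$ are the only ones with image
  $x_1x_2x_3t_1t_2t_3$.  Their difference is a cubic minimal generator of the defining ideal
  of the multi-Rees algebra.
\end{rem}

\section{The triangulation picture}\label{sec:triang}

\noindent
A triangulation of a lattice polytope is \emph{unimodular} if the vertices of each maximal
simplex form an affine basis of the lattice in its affine hull.  It is \emph{flag} if every set
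of pairwise adjacent vertices spans a simplex.  We use the following result of Sturmfels
\cite[Thm.~8.3 and Cor.~8.9]{Stu96}: if an initial ideal of the homogeneous toric ideal of a
point configuration is squarefree, then it is the Stanley--Reisner ideal of a regular
triangulation which is unimodular with respect to the affine lattice generated by the points.

\begin{cor}\label{cor:triang}
  Every Minkowski sum $P_\A=\Delta_{A_1}+\dots+\Delta_{A_n}$ has a regular unimodular flag
  triangulation.  Its vertices are the lattice points of $P_\A$, and two distinct lattice
  points $a$ and $b$ are adjacent if and only if $a\to b$ or $b\to a$.
\end{cor}

\begin{proof}
  The points of $kP_\A$ are the column sums of the nonnegative matrices on $E$ with all row
  sums equal to $k$.  Transportation polytopes with integer margins have integer vertices, and
  an integer matrix of this kind is a sum of $k$ transversals.  Hence
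  \begin{equation}\label{eq:lattice}
    kP_\A\cap\Z^d\ =\ \SetOf{b_1+\dots+b_k}{b_1,\dots,b_k\in B}\qquad\text{for all }k\ge1\,.
  \end{equation}
  The differences of elements of $B$ generate the same lattice as the vectors $e_j-e_l$ with
  $j$ and $l$ in a common set $A_i$.  This lattice consists of all integer vectors whose
  coordinates sum to zero on each connected component of the hypergraph $\A$, and so it is
  saturated in $\Z^d$.  The claim now follows from Theorem~\ref{thm:main} and
  Corollary~\ref{cor:height}, because a simplicial complex is flag exactly if its minimal
  nonfaces have two elements.
\end{proof}

The triangulation can be seen in the arrangement.  The polytopes
\[
  \sum_{i=1}^n\conv\SetOf{e_j}{(i,j)\in T(p)}\qquad\text{for }p\in\R^d
\]
are the cells of a fine mixed subdivision of $P_\A$, which is dual to the arrangement; see
\cite{DS04} and \cite[Prop.~4.1]{FR15}.  The bases $b$ with $a\to b$ are the vertices of the
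cell dual to $\pi_a$.  So each simplex lies in the cell attached to its lowest vertex, and the
triangulation refines the mixed subdivision.  An arbitrary refinement would not serve our
purpose.

\begin{example}[continued]
  The mixed subdivision in Example~\ref{ex:hexagon} consists of three rhombi around the point
  $111$.  Our triangulation cuts each of them along the diagonal through $111$.  The regions of
  $021$, $102$, and $210$ meet pairwise but have no common point.  Accordingly, the other three
  diagonals form the boundary of a triangle which is not a face, and the triangulation that
  uses them is unimodular but not flag.
\end{example}

\section{Examples}\label{sec:examples}

\noindent
We record three families covered by the results above.

\subsection{Nestohedra}
A \emph{building set} is a collection $\mathcal B$ of nonempty subsets of $[d]$ which contains
all singletons and the union of any two intersecting members.  For positive integers $m_S$ the
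polytope $\sum_{S\in\mathcal B}m_S\Delta_S$ is a \emph{nestohedron}; see
\cite[\S\S7--8]{Post09}.  The standard realizations of permutohedra, associahedra, cyclohedra,
and all other graph associahedra are of this form.  Listing each set $S$ exactly $m_S$ times,
we see from Corollary~\ref{cor:triang} that all these polytopes have regular unimodular flag
triangulations.  Nestohedra are smooth, and we refer to~\cite{HPPS21} for the role of such
triangulations in the study of smooth polytopes.

\subsection{Independent vectors}
The independent vectors of the polymatroid $B(\A)$ are those $u\in\N^d$ with $u\le b$ for some
base $b$.  They are the projections of the bases of
$B(A_1\cup\{d+1\},\dots,A_n\cup\{d+1\})$ to the first $d$ coordinates, and this projection is
injective.  So Theorem~\ref{thm:main} also gives a quadratic Gr\"obner basis for the algebra
generated by the monomials $\x^ut$ with $u$ independent, which is the other toric ring
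attached to a polymatroid in~\cite{HH02}.

\subsection{Borel ideals with respect to a poset}
Let $\trianglelefteq$ be a partial order on $[d]$.  Francisco, Mermin, and Schweig~\cite{FMS13}
study monomial ideals which are closed under replacing a variable $x_l$ by $x_j$ whenever
$j\trianglelefteq l$.  The smallest such ideal containing $x_{l_1}\cdots x_{l_n}$ is the
product $J_n$ for the sets $A_i=\{j:j\trianglelefteq l_i\}$.  By Theorems~\ref{thm:main}
and~\ref{thm:rees}, its fiber ring and its Rees algebra have quadratic Gr\"obner bases, for
every poset.  A chain gives the classical principal Borel ideals.

\section{Lattice point counting and normal forms}\label{sec:counting}

\noindent
The description~\eqref{eq:standard} of the standard monomials is explicit enough for counting
and for computing.  In this section the \emph{matrix} of a standard monomial
$y_{b_1}\cdots y_{b_k}$ is $\tau_{b_1}+\dots+\tau_{b_k}$, and its \emph{corner} is the
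$\prec$-smallest base among $b_1,\dots,b_k$.

\subsection{Counting standard monomials}
For $a\in B$ let $q_i(a)+1$ be the number of edges of $Q_a$ in row $i$.

\begin{prop}\label{prop:count}
  For $k\ge1$ the number of standard monomials of degree $k$ with corner $a$ equals
  $\prod_{i=1}^n\binom{k-1+q_i(a)}{q_i(a)}$.
\end{prop}

\begin{proof}
  The product counts the nonnegative integer matrices $W$ on $Q_a$ with all row sums equal to
  $k-1$.  A standard monomial with corner $a$ and matrix $Z$ gives such a matrix
  $W=Z-\tau_a$.  This map is injective, as $Z$ determines the image of the monomial.
  Conversely, any $W$ is a sum of $k-1$ transversals.  So there is a standard monomial $m$ of
  degree $k-1$ whose matrix has the same column sums as $W$, and by Lemma~\ref{lem:rigid} that
  matrix is $W$.  Hence $a\to b$ for every factor $y_b$ of $m$.  By Corollary~\ref{cor:height}
  the monomial $y_am$ is standard with corner $a$.
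\end{proof}

Summing over $a$ and using~\eqref{eq:lattice} expresses the Ehrhart polynomial of $P_\A$ as a
sum of products of binomial coefficients.  A formula of this shape is due to Postnikov
\cite[Thm.~11.3]{Post09}, and Theorem~\ref{thm:main} may be read as an algebraic form of it.
For the hexagon the table in Example~\ref{ex:hexagon} gives $3k^2+3k+1$.

\subsection{Computing normal forms}
The number of variables $y_b$ can be exponential in $n$ and $d$.  Still, it is not necessary to
list them in order to reduce a monomial.

\begin{prop}
  Suppose that $v$ is rational.  Given $\A$, $v$, and $u\in kP_\A\cap\Z^d$, the standard
  monomial with image $\x^u$ can be computed in polynomial time.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:rigid} its matrix $Z$ is the unique optimal solution of the transportation
  problem on $E$ with costs $v$, row sums $k$, and column sums $u$.  The corner $a$ satisfies
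  $\tau_a\subseteq\supp Z\subseteq Q_a$.  Hence $\pi_a$ is the greatest point $p\le0$ with
  $\supp Z\subseteq T(p)$, and it is found by linear programming.
  Proposition~\ref{prop:tree} then gives $\tau_a$.  Subtract from $Z$ the largest multiple
  $c\,\tau_a$ which leaves it nonnegative, record the factor $y_a^c$, and repeat with the
  remaining matrix.  By Lemma~\ref{lem:rigid} the latter is again the matrix of a standard
  monomial, and $a\to b$ for all its factors $y_b$.  So the product of the recorded factors is
  standard.  Each round removes an edge from the forest $\supp Z$, so there are fewer than
  $n+d$ rounds.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

\noindent
If $\A$ has a system of distinct representatives, then the $0/1$-vectors in $B(\A)$ are the
bases of a transversal \emph{matroid}.  Our results do not cover the toric ideal of this
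subset.  It is obtained from $I_B$ by eliminating variables, and the top order is in general
not an elimination order for them.  For example, take $A_1=\{1,2\}$ and $A_2=\{1,3\}$ with
$v_{11}=1$, $v_{21}=2$, and $v_{12}=v_{23}=0$.  Then $y_{110}\,y_{101}$ reduces to
$y_{200}\,y_{011}$.  The toric ideals of transversal matroids are generated by quadrics, by a
theorem of Laso\'n and Micha{\l}ek~\cite{LM14}.  We do not know whether they always have
quadratic Gr\"obner bases.

A related question concerns Minkowski sums in which both simplices $\Delta_A$ and reflected
simplices $-\Delta_A$ occur.  These correspond to arrangements that mix max- and min-tropical
hyperplanes.  The regions are still tropically convex and have tops, but distinct regions may
now share their top, so that Proposition~\ref{prop:tree} fails.  Do all such sums have regular
unimodular flag triangulations?

Finally, the definition of a top uses the weights $v$, while the tree in
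Proposition~\ref{prop:tree} is a combinatorial object.  It would be interesting to know whether
every fine mixed subdivision of $P_\A$, regular or not, can be refined to a unimodular flag
triangulation.

\begin{thebibliography}{99}

\bibitem{BL23}
S.~Backman and G.~Liu, \emph{A regular unimodular triangulation of the matroid base polytope},
arXiv:2309.10229.

\bibitem{Blum01}
S.~Blum, \emph{Base-sortable matroids and Koszulness of semigroup rings}, European J. Combin.
\textbf{22} (2001), 937--951.

\bibitem{Conca07}
A.~Conca, \emph{Linear spaces, transversal polymatroids and ASL domains}, J. Algebraic Combin.
\textbf{25} (2007), 25--41.

\bibitem{DFMR26}
J.~A. De~Loera, L.~Ferroni, S.~Morales, and J.~Rambau, \emph{There are matroid toric ideals
without quadratic Gr\"obner bases}, arXiv:2606.11014.

\bibitem{DS04}
M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc. Math. \textbf{9} (2004), 1--27.

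\bibitem{DJS12}
A.~Dochtermann, M.~Joswig, and R.~Sanyal, \emph{Tropical types and associated cellular
resolutions}, J. Algebra \textbf{356} (2012), 304--324.

\bibitem{FR15}
A.~Fink and F.~Rinc\'on, \emph{Stiefel tropical linear spaces}, J. Combin. Theory Ser. A
\textbf{135} (2015), 291--331.

\bibitem{FMS13}
C.~A. Francisco, J.~Mermin, and J.~Schweig, \emph{Generalizing the Borel property}, J. Lond.
Math. Soc. (2) \textbf{87} (2013), 724--740.

\bibitem{HPPS21}
C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos, \emph{Existence of unimodular
triangulations---positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem{HH02}
J.~Herzog and T.~Hibi, \emph{Discrete polymatroids}, J. Algebraic Combin. \textbf{16} (2002),
239--268.

\bibitem{Howard60}
R.~A. Howard, \emph{Dynamic Programming and Markov Processes}, MIT Press, Cambridge, MA, 1960.

\bibitem{LP07}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes, I}, Discrete Comput. Geom. \textbf{38}
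(2007), 453--478.

\bibitem{LM14}
M.~Laso\'n and M.~Micha{\l}ek, \emph{On the toric ideal of a matroid}, Adv. Math. \textbf{259}
(2014), 1--12.

\bibitem{Post09}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009),
no.~6, 1026--1106.

\bibitem{RR12}
B.~I.~P. Rubinstein and J.~H. Rubinstein, \emph{A geometric approach to sample compression},
J. Mach. Learn. Res. \textbf{13} (2012), 1221--1261.

\bibitem{Schweig11}
J.~Schweig, \emph{Toric ideals of lattice path matroids and polymatroids}, J. Pure Appl.
Algebra \textbf{215} (2011), 2660--2665.

\bibitem{Stu96}
B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series, vol.~8,
American Mathematical Society, Providence, RI, 1996.

\bibitem{White80}
N.~L. White, \emph{A unique exchange property for bases}, Linear Algebra Appl. \textbf{31}
(1980), 81--91.

\end{thebibliography}

\end{document}
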